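\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mm}{\mathcal M_{\hat\varphi}}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Uu}{\mathcal U}
\newcommand{\g}{\mathfrak g}
\newcommand{\lb}{\mathfrak l}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Vol}{\mathrm{Vol}}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Deformations of calibrated submanifolds]{Mean curvature and deformations of calibrated submanifolds}
\author{Claude}
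\date{Autonomous unpublished manuscript}

\begin{abstract}
For a parallel calibration $\varphi$ on a real analytic Riemannian manifold, Fiorenza, L\^e, Schwachh\"ofer and Vitagliano proved that the closed $\hat\varphi$-submanifolds in a homology class of nonzero period form a finite dimensional analytic space. They also showed that formally unobstructed Jacobi fields on a calibrated submanifold are smoothly unobstructed, and that its deformations are governed by a canonical strongly homotopy Lie algebra. We give a short proof of this theorem. The deformation space is the zero set of one analytic function in the Lyapunov--Schmidt reduction of the minimal submanifold equation, its coordinates are periods of analytic forms, and the strongly homotopy Lie algebra has only two terms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\varphi$ be a parallel calibration of degree $l$ on a Riemannian manifold $(M,g)$. Raising an index turns $\varphi$ into a $TM$-valued $(l-1)$-form $\hat\varphi$. A submanifold whose tangent spaces are closed under $\hat\varphi$ is called a \emph{$\hat\varphi$-submanifold}. Every $\varphi$-calibrated submanifold has this property, by the first cousin principle of Harvey and Lawson \cite{HL}.

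McLean \cite{McLean} studied deformations of special Lagrangian, associative, coassociative and Cayley submanifolds case by case. Fiorenza, L\^e, Schwachh\"ofer and Vitagliano \cite{FLSV} treated all parallel calibrations at once. Their main theorem \cite[Theorem 6.4]{FLSV} has three parts, for analytic $(M,g)$. The pre-moduli space of $\hat\varphi$-submanifolds in a class of nonzero period is an analytic space. For a calibrated submanifold, formal and smooth unobstructedness agree. Both kinds of deformation are governed by a canonical $L_\infty$-algebra. Their proof analyses directly the overdetermined equation $F(s)=0$ for the normal graph of a section $s$, and obtains the $L_\infty$-algebra from the Fr\"olicher--Nijenhuis bracket by Voronov's derived bracket construction.

In this paper we give a shorter proof (Theorem \ref{thm:main}), based on three observations. First, the mean curvature of the graph is a divergence of $F(s)$ (Lemmas \ref{lem:div} and \ref{lem:HF}). Hence all small solutions, and all formal ones, lie in the finite dimensional family attached to the minimal submanifold equation. There they are cut out by the single function $\int|F|^2$ (Propositions \ref{prop:chart} and \ref{prop:formal}). Since that equation is quasilinear, the only convergence statement we need is that of a Taylor series in the supremum norm (Lemma \ref{lem:analytic}). Second, the resulting coordinates are integrals of analytic forms, so the charts are automatically compatible. Third, the Taylor coefficients of $F$ already form an $L_\infty$-algebra, whether $l$ is even or odd (Proposition \ref{prop:mc}).

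Several ingredients are known. The normal part of the divergence identity, and the inequality accompanying it, are due to Li and Salavessa \cite[Lemmas 2.1 and 2.2]{LiS}. The minimality of $\hat\varphi$-submanifolds of nonzero period is a theorem of Robles \cite[Theorem 1.2]{Robles}. The finite dimensional reduction is the one used by Simon \cite{Simon}; see also \cite{AA}. Passing from an analytic local model to the equivalence of formal and smooth obstructions follows \cite{Koiso,LS,FLSV}. Reading a map as a two-term $L_\infty$-algebra is standard in derived geometry; compare the quasi-smooth derived manifolds of \cite{BLX}. No result of \cite{FLSV} is used in our proof.

Section \ref{sec:pre} lists the classical theorems we rely on. Section \ref{sec:div} contains the divergence identity, and Section \ref{sec:linfty} the $L_\infty$-algebra. In Section \ref{sec:def} we construct the local model. In Section \ref{sec:cal} we prove the main theorem and check that its last part also holds for the algebra of \cite{FLSV}.

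\medskip
\emph{Notations and conventions.}

$\bullet$ Throughout, $(M,g)$ is real analytic and $\varphi\in\Om^l(M)$ is a parallel calibration. Then $\varphi$ is analytic, since it is obtained locally by parallel transport along radial geodesics. We define $\hat\varphi$ by
$\langle\hat\varphi(v_2,\dots,v_l),v\rangle=\varphi(v,v_2,\dots,v_l)$.

$\bullet$ A \emph{closed submanifold} is smooth, embedded, compact without boundary, oriented, connected and of dimension $l$. (On connectedness, see Remark \ref{rem:conn}.) The \emph{pre-moduli space} $\Mm(\alpha)$ consists of the closed $\hat\varphi$-submanifolds in a class $\alpha\in H_l(M,\Z)$, with the $C^1$-topology. Those joined to $L$ by a smooth family of $\hat\varphi$-submanifolds form the subset $\Mm(L)$.

$\bullet$ An \emph{analytic set} is the zero set of finitely many real analytic functions on an open subset of some $\R^k$. As in \cite{FLSV}, a \emph{finite dimensional analytic space} is a Hausdorff space with an atlas of homeomorphisms onto analytic sets, whose transition maps are locally restrictions of analytic maps.

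$\bullet$ For families depending smoothly on $t$, we write $w_t=O(t^n)$ if the $t$-derivatives of order $<n$ vanish at $t=0$. We write $w_t\equiv w_t'$ if the Taylor series at $t=0$ agree.

$\bullet$ The $n$-th bracket of an $L_\infty$-algebra is graded skew-symmetric and has degree $2-n$.

\section{Preliminaries}\label{sec:pre}

\subsection{Elliptic equations}\label{subs:ell}
Let $\Delta=g^{ij}\nabla_i\nabla_j$ be the Laplacian of a metric connection on a vector bundle over a closed Riemannian manifold, and let $2\le q<\infty$. Then
\begin{equation}\label{eq:CZ}
\|s\|_{W^{2,q}}\le C\bigl(\|\Delta s\|_{L^q}+\|s\|_{L^q}\bigr).
\end{equation}
If $R$ is a smooth symmetric bundle endomorphism, then $\Delta+R$ has a finite dimensional kernel of smooth sections. If $\pi$ is the $L^2$-orthogonal projection onto this kernel, then $\Delta+R+\pi\colon W^{2,q}\to L^q$ is an isomorphism \cite[Appendix]{Besse}.

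A $W^{2,q}$ solution of a scalar linear elliptic equation of second order, with coefficients and right hand side in $C^{k,\gamma}$, is locally $C^{k+2,\gamma}$ \cite[Theorem 9.19]{GT}. Smooth solutions of analytic elliptic systems are analytic \cite{Morrey}. In particular, smooth minimal submanifolds of $M$ and their Jacobi fields are analytic.

\subsection{Analytic maps and analytic sets}\label{subs:an}
A map between open sets of Banach spaces is \emph{analytic} if it is locally the sum of a normally convergent series of bounded homogeneous polynomials. Compositions of analytic maps are analytic. We use the following three theorems.

\begin{enumerate}
\item[(A)] An analytic map with invertible differential at a point has an analytic local inverse there \cite[\S15]{Deimling}.
\item[(B)] Let $f$ be analytic near $0\in\R^k$, and let $u(\eps)\in\eps\R^k[[\eps]]$ satisfy $f(u(\eps))=0$. For every $n$ there is a convergent series $v(\eps)$ with $f(v(\eps))=0$ which agrees with $u(\eps)$ modulo $\eps^{n+1}$ (Artin \cite[Theorem 1.2]{Artin}).
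\item[(C)] Every point $z$ of an analytic set $Z$ has a neighborhood in $Z$ whose points can all be joined to $z$ by smooth paths in $Z$.
\end{enumerate}

To see (C), write $Z$ as the image of a manifold under a proper analytic map \cite[Theorem 0.1]{BM}. The union of the components which miss the fiber over $z$ has closed image, and the complement of this image is the required neighborhood.

\section{$\varphi$-calibrated submanifolds and $\hat\varphi$-submanifolds}\label{sec:div}

Let $S\subset M$ be an oriented $l$-dimensional submanifold with mean curvature vector $H_S$. Define a function $c$ by $\varphi_{|S}=c\,\vol_S$, and let $\beta\in\Om^{l-1}(S,NS)$ be the normal part of $\hat\varphi_{|S}$. Thus $S$ is calibrated if and only if $c=1$, and $S$ is a $\hat\varphi$-submanifold if and only if $\beta=0$.

\begin{lemma}\label{lem:div}
Let $d^\nabla$ be the covariant exterior derivative on $TM_{|S}$-valued forms. Then
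\begin{gather}
\vol_S\otimes(\grad c+c\,H_S)=-d^\nabla\beta,\label{eq:div}\\
|\beta|^2\le l(1-c^2)\le 2l(1-c).\label{eq:ineq}
\end{gather}
\end{lemma}

\begin{proof}
In a local orthonormal frame $(e_i)$ of $TS$,
\[
\hat\varphi_{|S}=c\sum_i\iota_{e_i}\vol_S\otimes e_i+\beta .
\]
The left hand side is $d^\nabla$-closed because $\hat\varphi$ is parallel. At a point where the intrinsic covariant derivatives of the $e_i$ vanish, $d^\nabla$ of the first term on the right is
\[
\vol_S\otimes\sum_i\nabla_{e_i}(c\,e_i)=\vol_S\otimes(\grad c+c\,H_S).
\]
This proves \eqref{eq:div}. Next, the vector $\hat\varphi(e_2,\dots,e_l)=\pm c\,e_1+\beta(e_2,\dots,e_l)$ has length at most $1$, since $\varphi$ is a calibration. So each of the $l$ components of $\beta$ has squared length at most $1-c^2$, which gives \eqref{eq:ineq}.
\end{proof}

\begin{corollary}\label{cor:min}
Calibrated submanifolds are $\hat\varphi$-submanifolds. If $\langle[\varphi],\alpha\rangle\ne0$, then every $L\in\Mm(\alpha)$ is minimal and analytic, and $c$ is a nonzero constant on $L$.
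\end{corollary}

\begin{proof}
The first claim follows from \eqref{eq:ineq}. If $\beta=0$, the tangential and normal parts of \eqref{eq:div} give $\grad c=0$ and $cH_L=0$. Finally, $c\Vol(L)=\langle[\varphi],\alpha\rangle\neq0$.
\end{proof}

\section{The $L_\infty$-algebra associated to a $\hat\varphi$-submanifold}\label{sec:linfty}

From now on $\langle[\varphi],\alpha\rangle\ne0$ and $L\in\Mm(\alpha)$. The normal exponential map identifies a neighborhood of the zero section in $NL$ analytically with a neighborhood of $L$ in $M$. The closed submanifolds $C^1$-close to $L$ are then the graphs $L_s$ of the $C^1$-small sections $s\in\Gamma(NL)$. We consider only sections so small that the function $c$ of $L_s$ has no zero.

At $s(x)$, the tangent space of $M$ is the direct sum of $T_{s(x)}L_s$ and the vertical space $N_xL$. Let $p_s$ be the projection onto the second summand, and put
\[
F(s)(v_2,\dots,v_l):=p_s\,\hat\varphi(Ts\cdot v_2,\dots,Ts\cdot v_l),\qquad H(s):=p_s H_{L_s}.
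\]
Thus $F(s)\in\Om^{l-1}(L,NL)$ vanishes exactly when $L_s$ is a $\hat\varphi$-submanifold, and $H(s)\in\Gamma(NL)$ vanishes exactly when $L_s$ is minimal.

\begin{lemma}\label{lem:HF}
If $F(s)=0$, then $H(s)=0$. If $s_t$ is a smooth family with $F(s_t)=O(t^n)$, then $H(s_t)=O(t^n)$.
\end{lemma}

\begin{proof}
The form $\beta$ of $L_s$ is the component $F(s)^\perp$ of $F(s)$ orthogonal to $L_s$. Applying $p_s$ to \eqref{eq:div} gives
\[
H(s)=-c^{-1}p_s\bigl(*\,d^\nabla F(s)^\perp\bigr),
\]
where $*$ is the Hodge star of $L_s$. The right hand side is a linear differential operator applied to $F(s)$. Along a smooth family $s_t$ its coefficients are smooth in $(x,t)$.
\end{proof}

Write $js=(s,\nabla s)$, using the normal connection of $L$. In analytic bundle coordinates $(x,y)$ we have $p_s(\dot x,\dot y)=\dot y-\dot x^i\p_is$. So $F(s)$ is an analytic function of $js$. Modulo $TL_s$, the vector $H_{L_s}$ is the trace, in the induced metric, of $\nabla_{\p_i}(Ts\cdot\p_j)$. The only second order term of the latter is the vertical vector $\p_i\p_js$. Hence
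\begin{equation}\label{eq:quasi}
H(s)=a^{ij}(js)\,\nabla_i\nabla_js+b(js),
\end{equation}
where $a$ and $b$ are analytic fiber preserving maps, $(a^{ij}(js))$ is the inverse of the metric of $L_s$, and $b(0)=0$.

Fix $q=l+1$, so that $W^{2,q}\subset C^{1,\gamma}$ for some $\gamma>0$.

\begin{lemma}\label{lem:analytic}
The maps $F\colon C^1\to C^0$ and $H\colon W^{2,q}\to L^q$ are analytic on the $C^1$-small sections. If $\eta$ is an analytic $l$-form on an open set $O\subset M$, then $s\mapsto\int_{L_s}\eta$ is analytic on the open set of $C^1$-small sections with $L_s\subset O$.
\end{lemma}

\begin{proof}
Let $\Phi$ be an analytic fiber preserving map between open subsets of vector bundles over $L$, and let $w$ be a continuous section of its domain. Since $w(L)$ is compact, the fiber derivatives satisfy Cauchy estimates $|\p^n\Phi|\le C\,n!\,r^{-n}$ near $w(L)$. Therefore the series
\[
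\Phi(w+h)=\sum_n\frac1{n!}\,\p^n\Phi(w)(h,\dots,h)
\]
converges normally for small $\|h\|_{C^0}$. In other words, $w\mapsto\Phi(w)$ is analytic from $C^0$ to $C^0$. Apply this to $F(s)$, $s^*\eta$, $a(js)$ and $b(js)$. The remaining operations are bounded and linear or bilinear: they are $j\colon C^1\to C^0$, $\nabla^2\colon W^{2,q}\to L^q$, the product $C^0\times L^q\to L^q$, and integration.
\end{proof}

\begin{definition}\label{def:def}
A \emph{smooth deformation} of $L$ is a smooth family $s_t$ with $s_0=0$ and $F(s_t)=0$. A \emph{formal deformation} is a series $s(\eps)\in\eps\Gamma(NL)[[\eps]]$ whose substitution into the Taylor series of $F$ gives zero. A normal field is \emph{smoothly} (resp.\ \emph{formally}) \emph{unobstructed} if it is the first order term of a smooth (resp.\ formal) deformation.
\end{definition}

By Borel's lemma, every $s(\eps)\in\eps\Gamma(NL)[[\eps]]$ is the Taylor series of a smooth family $s_t$. It is a formal deformation if and only if $F(s_t)\equiv0$.

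Let $\g_L$ be the graded vector space with
\[
\g_L^1=\Gamma(NL),\qquad \g_L^2=\Om^{l-1}(L,NL),
\]
and no other components. For $s_1,\dots,s_n\in\g^1_L$ set
\[
\lb_n(s_1,\dots,s_n):=\frac{\p^n}{\p t_1\cdots\p t_n}\Big|_{t=0}F(t_1s_1+\dots+t_ns_n)\in\g^2_L,
\]
and let every bracket with an argument in $\g_L^2$ be zero.

\begin{proposition}\label{prop:mc}
The brackets $\lb_n$ make $\g_L$ a $\Z$-graded, and hence $\Z_2$-graded, $L_\infty$-algebra which depends only on $(M,g,\varphi,L)$. Its Maurer--Cartan series satisfies
\begin{equation}\label{eq:mc}
\sum_{n\ge1}\frac1{n!}\,\lb_n(s,\dots,s)=F(s).
\end{equation}
This holds formally for $s\in\eps\Gamma(NL)[[\eps]]$, and with uniform convergence for $C^1$-small $s\in\Gamma(NL)$.
\end{proposition}

\begin{proof}
The bracket $\lb_n$ has degree $2-n$. It is symmetric on $\g^1_L$, which is graded skew-symmetry for odd elements. Each term of a generalized Jacobi identity has one bracket as an argument of another. Such a term vanishes, since all brackets take values in $\g_L^2$. No choice was made in defining $F$. Since $F(0)=0$, the left hand side of \eqref{eq:mc} is the Taylor series of $F$, and it converges to $F$ by Lemma \ref{lem:analytic}.
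\end{proof}

\section{Deformations of $\hat\varphi$-submanifolds}\label{sec:def}

\subsection{Smooth deformations}
Since $L$ is minimal, the differential of $H$ at $0$ is the Jacobi operator $\Jj=\Delta+R$, with $R$ a symmetric endomorphism of $NL$ \cite{Simons}. Let $J(L)=\ker\Jj$ be the space of Jacobi fields, and let $\pi$ be the $L^2$-orthogonal projection onto it. The analytic map
\[
\Theta:=H+\pi\colon W^{2,q}\to L^q
\]
has invertible differential $\Jj+\pi$ at $0$. By (A), it restricts to an analytic diffeomorphism from an open neighborhood $U$ of $0$, consisting of $C^1$-small sections, onto an open set $\Theta(U)$. For $u\in J(L)\cap\Theta(U)$ define
\[
\sigma(u):=\Theta^{-1}(u),\qquad f(u):=\int_L|F(\sigma(u))|^2\,\vol_L .
\]
Both $\sigma$ and $f$ are analytic.

\begin{proposition}\label{prop:chart}
The section $\sigma(u)(x)$ is smooth in $(u,x)$. There are open neighborhoods $\Uu_L$ of $L$ in $\Mm(\alpha)$ and $V$ of $0$ in $J(L)$ such that
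\[
\kappa_L\colon\Uu_L\to\{u\in V: f(u)=0\},\qquad L_s\mapsto\pi s,
\]
is a homeomorphism with inverse $u\mapsto L_{\sigma(u)}$.
\end{proposition}

\begin{proof}
The section $s=\sigma(u)$ solves
\[
a^{ij}(js)\nabla_i\nabla_js=u-\pi s-b(js).
\]
In a local frame this is a scalar linear elliptic equation with $C^{0,\gamma}$ data for each component of $s$. Repeated use of Subsection \ref{subs:ell} shows that $s$ is smooth. So $d_s\Theta-\pi$ is an elliptic operator with smooth coefficients. By elliptic regularity, the isomorphism $d_s\Theta\colon W^{2,q}\to L^q$ restricts to an isomorphism $W^{k+2,q}\to W^{k,q}$ for every $k$. The map $\Theta$ is smooth between these spaces. The ordinary inverse function theorem then shows that $\sigma$ is smooth with values in every $W^{k+2,q}$. This proves the first claim.

If $s$ is smooth and $H(s)=0$, then \eqref{eq:quasi} gives $|\Delta s|\le C\|s\|_{C^1}(|\nabla^2s|+1)$. By \eqref{eq:CZ},
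\[
\|s\|_{W^{2,q}}\le C'\|s\|_{C^1}\bigl(\|s\|_{W^{2,q}}+1\bigr).
\]
For small $\|s\|_{C^1}$ it follows that $\|s\|_{W^{2,q}}\le2C'\|s\|_{C^1}$. Hence there is $\delta>0$ such that $H(s)=0$ and $\|s\|_{C^1}<\delta$ imply $s\in U$. Put
\begin{align*}
\Uu_L&:=\{L_s: s\in\Gamma(NL),\ \|s\|_{C^1}<\delta,\ F(s)=0\},\\
V&:=\{u\in J(L)\cap\Theta(U):\|\sigma(u)\|_{C^1}<\delta\}.
\end{align*}
If $L_s\in\Uu_L$, then $H(s)=0$ by Lemma \ref{lem:HF}, so $s\in U$ and $\Theta(s)=\pi s$. Thus $s=\sigma(\pi s)$, $\pi s\in V$ and $f(\pi s)=0$. Conversely, let $u\in V$ satisfy $f(u)=0$, and put $s=\sigma(u)$. Then $F(s)=0$, so $L_s\in\Uu_L$ and $H(s)=0$. Therefore $\pi s=\Theta(s)=u$. Both $\pi$ and $\sigma$ are continuous for the $C^1$-topology.
\end{proof}

\subsection{Formal deformations}

\begin{proposition}\label{prop:formal}
For every $n$, each formal deformation of $L$ agrees up to order $n$ with a smooth deformation.
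\end{proposition}

\begin{proof}
Represent the formal deformation by a smooth family $s_t$ with $F(s_t)\equiv0$, and put $u_t=\pi s_t$. By Lemma \ref{lem:HF} we have $H(s_t)\equiv0$, that is, $\Theta(s_t)\equiv u_t$. Applying $\Theta^{-1}$ gives $s_t\equiv\sigma(u_t)$. Hence $F(\sigma(u_t))\equiv0$ and $f(u_t)\equiv0$. By (B), there is an analytic arc $v_t$ in $J(L)$ with $f(v_t)=0$ and $v_t-u_t=O(t^{n+1})$. Then $\sigma(v_t)$ is a smooth deformation, and $\sigma(v_t)-s_t=O(t^{n+1})$.
\end{proof}

\section{Deformations of $\varphi$-calibrated submanifolds}\label{sec:cal}

\subsection{Infinitesimal and formal deformations}
A calibrated submanifold can be deformed formally as a $\hat\varphi$-submanifold, as a minimal submanifold, or as a calibrated submanifold. These three notions coincide.

\begin{lemma}\label{lem:cal}
Let $L$ be calibrated, let $s_t$ be a smooth family with $s_0=0$, and let $c_t$ be the function $c$ of $L_{s_t}$. Then the conditions $F(s_t)\equiv0$, $H(s_t)\equiv0$ and $c_t\equiv1$ are equivalent. Moreover, $\ker(\lb_1\colon\g_L^1\to\g_L^2)=J(L)$.
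\end{lemma}

\begin{proof}
The first condition implies the second by Lemma \ref{lem:HF}. The third implies the first by \eqref{eq:ineq}. By Stokes' theorem,
\[
\int_{L_{s_t}}(1-c_t)\,\vol=\Vol(L_{s_t})-\Vol(L).
\]
If $H(s_t)=O(t^n)$, the first variation formula shows that this is $O(t^{n+1})$. Since $1-c_t\ge0$, the first nonzero Taylor coefficient of $1-c_t$ has positive integral. Thus $1-c_t=O(t^{n+1})$, and the second condition implies the third.

Now take $s_t=ts$. If $\lb_1s=0$, then $H(ts)=O(t^2)$ by Lemma \ref{lem:HF}, so $\Jj s=0$. If $\Jj s=0$, the case $n=2$ above and \eqref{eq:ineq} give $|F(ts)|^2=O(t^3)$, so $\lb_1s=0$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[{Main Theorem, \cite[Theorem 6.4]{FLSV}}]\label{thm:main}
Suppose that $(M,g)$ is real analytic, that $\varphi\in\Om^l(M)$ is a parallel calibration, and that $\alpha\in H_l(M,\Z)$ satisfies $\langle[\varphi],\alpha\rangle\ne0$. Let $L\in\Mm(\alpha)$.
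\begin{enumerate}
\item Both $\Mm(\alpha)$ and $\Mm(L)$ are finite dimensional analytic spaces.
\item For calibrated $L$, every formally unobstructed Jacobi field is smoothly unobstructed.
\item For calibrated $L$, the canonical $\Z_2$-graded $L_\infty$-algebra $\g_L$ governs the formal and the smooth deformations of $L$ as a calibrated submanifold. Namely, its formal Maurer--Cartan elements are the formal calibrated deformations, and a $C^1$-small section $s$ solves the Maurer--Cartan equation if and only if $L_s$ is calibrated.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Proposition \ref{prop:chart} provides a chart at each point of $\Mm(\alpha)$. We check that two charts $\kappa_{L_1}$ and $\kappa_{L_2}$ are compatible. Let $(\nu_i)$ be an $L^2$-orthonormal basis of $J(L_2)$. On the tubular neighborhood of $L_2$, with points $y\in N_xL_2$, consider the $l$-forms
\[
\eta_i:=\langle y,\nu_i(x)\rangle\,\vol_{L_2}(x),
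\]
where the volume form is pulled back from $L_2$. They are analytic, because $L_2$ and the $\nu_i$ are. If $S\in\Uu_{L_2}$ is the graph of $s$, the $i$-th coordinate of $\kappa_{L_2}(S)$ is
\[
\int_{L_2}\langle s,\nu_i\rangle\,\vol_{L_2}=\int_S\eta_i .
\]
So, with $\sigma_1$ the map $\sigma$ of $L_1$, the components of $\kappa_{L_2}\circ\kappa_{L_1}^{-1}$ are restrictions of the functions
\[
u\mapsto\int_{(L_1)_{\sigma_1(u)}}\eta_i .
\]
By Lemma \ref{lem:analytic}, these are analytic on an open subset of $J(L_1)$. Hence $\Mm(\alpha)$ is a finite dimensional analytic space.

By (C) and Proposition \ref{prop:chart}, each point of $\Mm(\alpha)$ is joined to all nearby points by smooth families of $\hat\varphi$-submanifolds. Such families can be concatenated, after reparametrizing them to be constant near their ends. Thus $\Mm(L)$ is open in $\Mm(\alpha)$, and is therefore a finite dimensional analytic space.

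(2) This is the case $n=1$ of Proposition \ref{prop:formal}.

(3) The formal statement follows from Proposition \ref{prop:mc} and Lemma \ref{lem:cal}. All members of $\Mm(\alpha)$ are minimal, so the volume is constant along smooth families in it. Hence every $S\in\Mm(L)$ satisfies
\[
\Vol(S)=\Vol(L)=\int_L\varphi=\int_S\varphi,
\]
and so is calibrated. Since $\Mm(L)$ is open and calibrated submanifolds are $\hat\varphi$-submanifolds, a $C^1$-small graph $L_s$ is calibrated if and only if $F(s)=0$. By \eqref{eq:mc}, this is the Maurer--Cartan equation.
\end{proof}

\begin{remark}\label{rem:FN}
Assertion (3) also holds for the larger $L_\infty$-algebra of \cite{FLSV}, because its Maurer--Cartan equation on normal fields has the same solutions as \eqref{eq:mc}.

1. For even $l$, that algebra is $\Om^*(L,NL)[-1]$. On sections its brackets are, up to sign, $P[\cdots[\hat\varphi,\hat s_1],\dots,\hat s_n]$. Here $[-,-]$ is the Fr\"olicher--Nijenhuis bracket, $\hat s$ is the vertical lift of $s$, and $P$ restricts to $L$ and takes the normal part. The bracket with a vector field is a Lie derivative, and the flow of $\hat s$ is the fiberwise translation $\tau_{ts}$. Since $F(s)=P(\tau_s^*\hat\varphi)$, we get
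\[
P\,\mathcal L_{\hat s}^{\,n}\hat\varphi=\lb_n(s,\dots,s).
\]
So the two Maurer--Cartan series agree, up to the sign convention $s\mapsto-s$.

2. For odd $l$, the algebra of \cite{FLSV} is that of $L\times S^1\subset M\times S^1$, with the calibration $\varphi\wedge d\theta$. A normal field is now a loop $s^\theta$ in $\Gamma(NL)$. Raising an index of $\varphi\wedge d\theta$ gives $\hat\varphi\wedge d\theta-\varphi\otimes\p_\theta$, and the vertical projection sends $\p_\theta$ to $-\p_\theta s$. The corresponding operator is therefore
\[
\tilde F(s)=F(s^\theta)\wedge d\theta+s^*\varphi\otimes\p_\theta s .
\]
Its restriction to $L\times\{\theta\}$ is $(s^\theta)^*\varphi\otimes\p_\theta s$, and $(s^\theta)^*\varphi$ has no zero. Thus $\tilde F(s)=0$ if and only if $\p_\theta s=0$ and $F(s)=0$, for small and for formal sections alike.
\end{remark}

\begin{remark}\label{rem:conn}
Connectedness was used only in Corollary \ref{cor:min}, to see that $c$ has no zero. The proof applies equally to disconnected submanifolds all of whose components have nonzero period, and so to all compact calibrated submanifolds. For (1), some such convention is necessary, and it is implicit in \cite{FLSV}. For example, take $\varphi=dx^1\wedge dx^2$ on the flat torus $T^2\times T^3$. The disjoint union of $T^2\times\{0\}$ with any small sphere in $\{0\}\times T^3$ is a $\hat\varphi$-submanifold in the class $[T^2]$, and these form an infinite dimensional family (compare the remark in \cite[\S4]{Robles}).
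\end{remark}

\subsection{Conclusion}
The identity \eqref{eq:div} replaces the overdetermined elliptic theory, the reduction to multi-symplectic forms and the estimates on the Grassmannian used in \cite{FLSV}. The function $f$ replaces the Noetherian argument, and Lemma \ref{lem:analytic} replaces the $C^k$ estimates. The algebra $\g_L$ requires no derived brackets, no comparison of tubular neighborhoods and no auxiliary circle. Our argument uses the metric throughout, so it does not address the separate results of \cite{FLSV} on $\Psi$-submanifolds for a general vector valued form $\Psi$.

\end{document}
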